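\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Elementary proofs of stability for nonlinear terms]{Elementary proofs of
Lipschitz and H\"older stability for nonlinear terms in elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a quasilinear or semilinear term in an elliptic
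equation from the flux on an arbitrary open part of the boundary, and give short
proofs of Kian's two stability estimates for this problem. The Lipschitz
estimate follows from the maximum principle, applied to bounded Dirichlet data
of large energy, and needs no singular solution. The H\"older estimate follows
from an energy identity, applied to one explicit test function. The proofs also
remove the sign condition on the drift from the first estimate and extend the
second to dimension two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Throughout, $n\geq2$, $0<\alpha<1$, $\Omega\subset\R^n$ is a bounded domain of
class $\cC^{2+\alpha}$ with outer unit normal $\nu$, and $S\subset\dO$ is open
and nonempty. All functions are real valued. Fix a symmetric matrix
$a\in\cC^2(\Ob;\R^{n\times n})$ and $c>0$ such that
$a(x)\xi\cdot\xi\geq c|\xi|^2$ for $x\in\Ob$ and $\xi\in\R^n$. Write
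$\cA u=-\nabla\cdot(a\nabla u)$ and $\partial_{\nu_a}u=a\nabla u\cdot\nu$.
We deal with the Dirichlet problem
\begin{equation}\label{bvp}
\begin{cases}
-\nabla\cdot(\gamma(u)a\nabla u)+F(x,u,\nabla u)=0&\text{in }\Omega,\\
u=g&\text{on }\dO,
\end{cases}
\end{equation}
in two cases.
\begin{itemize}
\item[(i)] $\gamma\in\cC^3(\R;(0,+\infty))$ and $F=D(x,u)\cdot\nabla u$, where
$D\in\cC^2(\Ob\times\R;\R^n)$.
\item[(ii)] $a$ is the identity, $\gamma=1$ and $F=G(u)$, where $G\in\cC^2(\R)$
is non-decreasing.
\end{itemize}
With $u_g$ the solution constructed in Section \ref{s2}, the partial
Dirichlet-to-Neumann map is
\[
\cN_{\gamma,F}(g)=\gamma(u_g)\partial_{\nu_a}u_g|_S .
\]
The aim is to recover stably from this map the function $\gamma$ in case (i),
with $D$ unknown, and the function $G$ in case (ii).

\subsection{Motivations}
In a model of heat conduction, $\gamma$ is a conductivity that varies with the
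temperature, $D$ is a drift, $G$ is a reaction law, and $S$ is the accessible
part of the surface. A stability estimate tells how an error in the measured
flux affects the recovered law. The unknown is a function of one variable only,
so one may hope to avoid most of the machinery designed for coefficients that
depend on $x$. We show that this can be done.

\subsection{Known results}
Linearization of the boundary map was introduced by Isakov \cite{Is}. It gave
uniqueness for semilinear terms in \cite{IS} and for quasilinear terms in
\cite{Su}. Egger, Pietschmann and Schlottbom \cite{EPS} proved uniqueness of
$\gamma$ from local data, with unknown lower order terms, by means of singular
harmonic test functions. Logarithmic stability for $G$ was obtained in
\cite{CHY}.

The estimates considered here are due to Kian \cite{Ki}. For the Lipschitz
estimate he extends $a$ beyond $\Omega$, takes a fundamental solution of $\cA$
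built from a parametrix, and corrects it on an auxiliary domain so that its trace
is supported in $S$. He then expands solutions of the linearized equation and of
its adjoint as the pole approaches $\dO$. The H\"older estimate uses the same
auxiliary domain and first derivatives of the Newtonian kernel. Choulli uses
constructions of this type for a Lipschitz estimate without drift \cite{Ch1},
and for a H\"older estimate with less regularity and a smaller exponent
\cite{Ch2}. A direct argument with affine Dirichlet data is given in \cite{Ki2}.
It concerns equations with no drift and no dependence on $x$, and its data are
not localized in $S$, so it does not yield the results below.

\subsection{Main results}
Fix $\chi\in\cC^{2+\alpha}(\dO)$, supported in $S$, and a point $x_0\in S$ with
$\chi(x_0)=1$. For $\lambda\in\R$ put $g_\lambda=\lambda$ in case (i) and
$g_\lambda=\lambda\chi$ in case (ii). Let
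\[
\mathcal H_S=\{h\in\cC^{2+\alpha}(\dO):\ \operatorname{supp}h\subset S,\
\norm{h}_{H^{1/2}(\dO)}\leq1\}.
\]
Given two pairs $(\gamma_j,F_j)$, set
$\cN=\cN_{\gamma_1,F_1}-\cN_{\gamma_2,F_2}$. We measure their discrepancy by the
same quantity as \cite{Ki}, namely
\[
m(\lambda)=\sup_{h\in\mathcal H_S}\ \limsup_{\epsilon\to0^+}
\frac{\norm{\cN(g_\lambda+\epsilon h)-\cN(g_\lambda)}_{H^{-1/2}(S)}}{\epsilon}.
\]
Here $H^{-1/2}(S)$ is the dual of the space of functions in $H^{1/2}(\dO)$
supported in $S$. We denote by $T$ the norm of the trace map
$H^1(\Omega)\to H^{1/2}(\dO)$.

\begin{theorem}\label{t1}
Let $(\gamma_1,F_1)$ and $(\gamma_2,F_2)$ satisfy {\rm(i)}. Then
\begin{equation}\label{lip}
|\gamma_1(\lambda)-\gamma_2(\lambda)|\leq c^{-1}T^2\,m(\lambda),
\qquad\lambda\in\R .
\end{equation}
In particular, for every $R>0$,
\[
\norm{\gamma_1-\gamma_2}_{L^\infty(-R,R)}
\leq c^{-1}T^2\sup_{|\lambda|\leq R}m(\lambda).
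\]
\end{theorem}

\begin{theorem}\label{t2}
Let $F_j=G_j(u)$, $j=1,2$, satisfy {\rm(ii)}, with $G_1(0)=G_2(0)$. Suppose that,
for some non-decreasing $\kappa\in\cC([0,+\infty))$,
\begin{equation}\label{kappa}
|G_j(0)|\leq\kappa(0),\qquad |G_j'(t)|+|G_j''(t)|\leq\kappa(|t|),\quad t\in\R .
\end{equation}
Then for every $R>0$ there is $C_R$, depending only on $\Omega$, $\chi$, $\kappa$
and $R$, such that
\[
\norm{G_1-G_2}_{L^\infty(-R,R)}
\leq C_R\Big(\sup_{|\lambda|\leq R}m(\lambda)\Big)^{1/3}.
\]
\end{theorem}

Theorem \ref{t1} contains \cite[Theorem 1.1]{Ki}, where it is also assumed that
$\nabla_x\cdot D_j\leq0$ and where the constant may depend on $S$. Theorem
\ref{t2} is \cite[Theorem 1.2]{Ki}, with $n=2$ now allowed. The bound on
$G_j(0)$ in \eqref{kappa} follows from the standing assumption of
\cite[Section 2]{Ki}, although the statement of the theorem there displays only
the bounds on the derivatives. Remark \ref{rem} shows that it cannot be dropped.

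The reason for Theorem \ref{t1} is the following. After linearization the unknown
$\gamma(\lambda)$ is a constant, so nothing has to be concentrated at a boundary
point. Take any Dirichlet datum bounded by $1$, and let $E$ be the energy of its
$\cA$-harmonic extension. By the maximum principle, the measured quadratic form
is $\gamma(\lambda)E+O(1+\sqrt E)$. It only remains to let $E\to\infty$.

For Theorem \ref{t2} we keep a pole outside $\Omega$, but it enters only through
an explicit test function, localized by a fixed cutoff. This function need not
solve the equation, because the measured form differs from its energy by a term
that is quadratic in the error. A single moment bound controls both this term and
the variation of the potential, in the same way in all dimensions. Neither proof
uses a parametrix, an auxiliary domain or an adjoint problem.

Several ideas are borrowed. We linearize at the same data as \cite{Ki} and, as
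there, read $G'(\lambda)$ as a boundary value of a potential. Oscillating
Dirichlet data are classical in boundary determination \cite{KV,SU}. Harmonic
test functions are used in \cite{EPS} to separate the principal part from lower
order terms. Poles of higher order are due to Alessandrini \cite{Al}, and the use
of a cut-off approximate solution together with a Hardy inequality follows Brown
\cite{Br}.

Section \ref{s2} treats the direct problem and its linearization, using only
textbook elliptic theory. Section \ref{s3} gives the test functions, and Section
\ref{s4} proves the two theorems.

\section{Preliminary properties}\label{s2}

We write $\norm{\cdot}$ for the norm of $L^2(\Omega)$. Consider
\begin{equation}\label{L}
L=s\cA+B\cdot\nabla+q,
\end{equation}
where $s>0$ is a constant, $B$ and $q$ are in $\cC^1(\Ob)$, and $q\geq0$. By
Schauder theory \cite[Theorems 6.6 and 6.14]{GT}, the map
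$w\mapsto(Lw,w|_{\dO})$ is an isomorphism from $\cC^{2+\alpha}(\Ob)$ onto
$\cC^\alpha(\Ob)\times\cC^{2+\alpha}(\dO)$. By the maximum principle
\cite[Theorem 3.7]{GT},
\begin{equation}\label{max}
\norm{w}_{L^\infty(\Omega)}\leq\norm{w}_{L^\infty(\dO)}
+C\norm{Lw}_{L^\infty(\Omega)},
\end{equation}
with $C$ independent of $w$ and $q$. The next two statements are standard; we
include their proofs for completeness.

\begin{prop}\label{p1}
In case {\rm(ii)}, problem \eqref{bvp} has exactly one solution
$v\in\cC^{2+\alpha}(\Ob)$ for each $g\in\cC^{2+\alpha}(\dO)$. If $G$ satisfies
\eqref{kappa}, then $\norm{v}_{\cC^{2+\alpha}(\Ob)}$ is bounded in terms of
$\Omega$, $\kappa$ and an upper bound for $\norm{g}_{\cC^{2+\alpha}(\dO)}$.
\end{prop}

\begin{proof}
The difference $z$ of two solutions satisfies $-\Delta z+qz=0$ for some $q\geq0$,
so $z=0$ by \eqref{max}. Let $\mathcal K$ send $v\in\cC^1(\Ob)$ to the solution
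$u$ of $\Delta u=G(v)$, $u|_{\dO}=g$. This is a continuous compact map of
$\cC^1(\Ob)$ into itself. By the Leray--Schauder theorem
\cite[Theorem 11.3]{GT}, it has a fixed point provided that the solutions of
$v=\sigma\mathcal Kv$, $0\leq\sigma\leq1$, form a bounded set.

Such a solution satisfies $-\Delta v+\sigma qv=-\sigma G(0)$, with
$q=\int_0^1G'(tv)\,dt\geq0$. Hence $\norm{v}_{L^\infty}\leq C$ by \eqref{max}.
The Schauder estimate for $\Delta$ then gives
$\norm{v}_{\cC^{2+\alpha}}\leq C(1+\norm{v}_{\cC^1})$. The interpolation
inequality
$\norm{v}_{\cC^1}\leq\epsilon\norm{v}_{\cC^{2+\alpha}}
+C_\epsilon\norm{v}_{L^\infty}$
\cite[Lemma 6.35]{GT} yields $\norm{v}_{\cC^{2+\alpha}}\leq C$, with the stated
dependence.
\end{proof}

Let $v_\lambda$ be the constant $\lambda$ in case (i), and the solution with
$g=\lambda\chi$ in case (ii). In both cases $v_\lambda$ solves \eqref{bvp} with
$g=g_\lambda$. Let $L_\lambda$ be the operator \eqref{L} with
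\[
(s,B,q)=\begin{cases}
(\gamma(\lambda),D(\cdot,\lambda),0)&\text{in case (i)},\\
(1,0,G'(v_\lambda))&\text{in case (ii)}.
\end{cases}
\]

\begin{lem}\label{l1}
For $g$ near $g_\lambda$ in $\cC^{2+\alpha}(\dO)$, problem \eqref{bvp} has
exactly one solution $u_g$ near $v_\lambda$ in $\cC^{2+\alpha}(\Ob)$. If
$h\in\cC^{2+\alpha}(\dO)$ and $w$ solves $L_\lambda w=0$, $w|_{\dO}=h$, then
\[
\lim_{\epsilon\to0}
\frac{\cN_{\gamma,F}(g_\lambda+\epsilon h)-\cN_{\gamma,F}(g_\lambda)}{\epsilon}
=s\,\partial_{\nu_a}w\quad\text{uniformly on }S.
\]
\end{lem}

\begin{proof}
For $f\in\cC^2(\Ob\times\R)$, the map $u\mapsto f(\cdot,u)$ is of class $\cC^1$
from $\cC^1(\Ob)$ to itself. Applying this to $\gamma$, $\gamma'$, $D$ and $G$,
we see that
\[
\Phi(u)=\big(\gamma(u)\cA u-\gamma'(u)\,a\nabla u\cdot\nabla u
+F(\cdot,u,\nabla u),\ u|_{\dO}\big)
\]
is of class $\cC^1$ from $\cC^{2+\alpha}(\Ob)$ to
$\cC^\alpha(\Ob)\times\cC^{2+\alpha}(\dO)$. Problem \eqref{bvp} reads
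$\Phi(u)=(0,g)$. Since $\nabla v_\lambda=0$ in case (i) and $\gamma=1$ in case
(ii), the differential of $\Phi$ at $v_\lambda$ is the isomorphism
$w\mapsto(L_\lambda w,w|_{\dO})$. The inverse function theorem gives $u_g$, and
shows that its derivative at $g_\lambda$ in the direction $h$ is $w$. The
derivative of the flux is therefore
$\gamma(v_\lambda)\partial_{\nu_a}w
+\gamma'(v_\lambda)w\,\partial_{\nu_a}v_\lambda$,
which equals $s\,\partial_{\nu_a}w$ in both cases.
\end{proof}

Call $\phi\in\cC^{2+\alpha}(\Ob)$ \emph{admissible} if its trace $h$ is supported
in $S$. For such $\phi$, and $w$ as in Lemma \ref{l1}, define
\[
Q(\phi)=s\int_{\dO}h\,\partial_{\nu_a}w\,d\sigma .
\]
Green's formula and $L_\lambda w=0$ give
$Q(\phi)=\int_\Omega[s\,a\nabla w\cdot\nabla\phi+(B\cdot\nabla w+qw)\phi]\,dx$.
Put $r=\phi-w$, which vanishes on $\dO$. Then
$\int_\Omega a\nabla r\cdot\nabla\phi\,dx=\int_\Omega r\cA\phi\,dx$, and so
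\begin{equation}\label{id}
Q(\phi)=s\int_\Omega a\nabla\phi\cdot\nabla\phi\,dx-s\int_\Omega r\cA\phi\,dx
+\int_\Omega(B\cdot\nabla w+qw)\phi\,dx .
\end{equation}
An index $j$ will indicate the objects attached to $(\gamma_j,F_j)$. We may
assume that $m(\lambda)$ is finite. By Lemma \ref{l1} and homogeneity in $h$,
\[
\norm{s_1\partial_{\nu_a}w_1-s_2\partial_{\nu_a}w_2}_{H^{-1/2}(S)}
\leq m(\lambda)\norm{h}_{H^{1/2}(\dO)} .
\]
Pairing with $h$, we obtain for every admissible $\phi$
\begin{equation}\label{data}
|Q_1(\phi)-Q_2(\phi)|\leq T^2m(\lambda)\norm{\phi}_{H^1(\Omega)}^2 .
\end{equation}

\section{Test functions for the linearized problem}\label{s3}

\subsection{Test functions for Theorem \ref{t1}}
We need only the fact that bounded data can have arbitrarily large energy.

\begin{prop}\label{p2}
There are admissible functions $\phi_k$ with $\cA\phi_k=0$, $|\phi_k|\leq1$ and
$\norm{\nabla\phi_k}\to\infty$.
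\end{prop}

\begin{proof}
Let $t_1,\dots,t_{n-1}$ be coordinates on a patch of $S$. Take a nonzero
$\psi\in\cC^{2+\alpha}(\dO)$ supported in this patch, with $|\psi|\leq1$, and put
$h_k=\psi\cos(kt_1)$. By the Riemann--Lebesgue lemma, $h_k$ tends to $0$ weakly
in $L^2(\dO)$, while its norm has a positive limit. Since $H^{1/2}(\dO)$ embeds
compactly in $L^2(\dO)$, it follows that $\norm{h_k}_{H^{1/2}(\dO)}\to\infty$.
Let $\cA\phi_k=0$ and $\phi_k|_{\dO}=h_k$. Then $|\phi_k|\leq1$ by \eqref{max},
and $\norm{\nabla\phi_k}\to\infty$ by the trace inequality.
\end{proof}

\subsection{Test functions for Theorem \ref{t2}}
We place the origin at $x_0$.

\begin{prop}\label{p3}
There are $\tau_0,C>0$, depending only on $\Omega$ and $\chi$, and for
$0<\tau\leq\tau_0$ admissible functions $\phi_\tau$, such that
\begin{equation}\label{test}
\begin{aligned}
\norm{\phi_\tau}^2&\geq C^{-1},&\qquad
\int_\Omega|x|\phi_\tau^2\,dx&\leq C\tau,\\
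\norm{\phi_\tau}_{H^1(\Omega)}&\leq C\tau^{-1},&\qquad
\norm{\Delta\phi_\tau}_{L^\infty(\Omega)}&\leq C\tau .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Choose $\rho\in(0,1)$ such that $\chi\neq0$ on $\dO\cap B(0,2\rho)$, and
$\eta\in\cC_0^\infty(B(0,2\rho))$ with $0\leq\eta\leq1$ and $\eta=1$ on
$B(0,\rho)$. Let $e=\nu(0)$. As $\dO$ is of class $\cC^2$, there is
$\tau_0\in(0,\rho/2]$ such that
\[
B(\tau e,\tau)\cap\Omega=\emptyset,\qquad B(-\tau e,\tau)\subset\Omega,
\qquad 0<\tau\leq\tau_0 .
\]
The function $U(y)=y_1y_2|y|^{-n-2}$ is a multiple of a second derivative of the
Newtonian kernel. It is harmonic for $y\neq0$ and homogeneous of degree $-n$. Set
\[
\phi_\tau(x)=\tau^{n/2}\eta(x)\,U(x-\tau e).
\]
This function is admissible. In $\Delta\phi_\tau$, every nonzero term contains a
derivative of $\eta$ and is thus supported where $|x-\tau e|\geq\rho/2$. Hence
$|\Delta\phi_\tau|\leq C\tau^{n/2}\leq C\tau$.

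For the other bounds substitute $x=\tau(y+e)$, so that
$\phi_\tau(x)=\tau^{-n/2}\eta(x)U(y)$. On $\Omega$ we have $|y|\geq1$, and
therefore $|x|\leq2\tau|y|$. On $B(-\tau e,\tau)$ we have $\eta=1$. Thus
\begin{gather*}
\norm{\phi_\tau}^2\geq\int_{B(-2e,1)}U^2\,dy>0,\qquad
\int_\Omega|x|\phi_\tau^2\,dx\leq2\tau\int_{|y|\geq1}|y|^{1-2n}\,dy,\\
\norm{\phi_\tau}_{H^1(\Omega)}^2
\leq C\tau^{-2}\int_{|y|\geq1}(U^2+|\nabla U|^2)\,dy .
\end{gather*}
The integrals in $y$ do not depend on $\tau$, and they converge because $n\geq2$.
\end{proof}

\section{Proof of the main results}\label{s4}

\subsection{Proof of Theorem \ref{t1}}
Fix $\lambda$, and let $\phi=\phi_k$ be given by Proposition \ref{p2}. Since
$\cA\phi=0$ and $q_j=0$, identity \eqref{id} and an integration by parts give
\begin{align*}
Q_j(\phi)-\gamma_j(\lambda)\int_\Omega a\nabla\phi\cdot\nabla\phi\,dx
&=\int_\Omega(B_j\cdot\nabla w_j)\phi\,dx\\
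&=\int_{\dO}(B_j\cdot\nu)\phi^2\,d\sigma
-\int_\Omega w_j\,\nabla\cdot(\phi B_j)\,dx .
\end{align*}
We have $|\phi|\leq1$, and $|w_j|\leq1$ by \eqref{max}. So the last line is
bounded in absolute value by $K(1+\norm{\nabla\phi})$, with $K$ independent of
$k$. Subtracting the identities for $j=1,2$ and using \eqref{data}, we find
\[
c\,|\gamma_1(\lambda)-\gamma_2(\lambda)|\,\norm{\nabla\phi_k}^2
\leq T^2m(\lambda)\big(|\Omega|+\norm{\nabla\phi_k}^2\big)
+2K\big(1+\norm{\nabla\phi_k}\big).
\]
Divide by $\norm{\nabla\phi_k}^2$ and let $k\to\infty$. This gives \eqref{lip}.
\qed

\subsection{Proof of Theorem \ref{t2}}
Fix $\lambda\in[-R,R]$. The constants below depend only on $\Omega$, $\chi$,
$\kappa$ and $R$. By Proposition \ref{p1} and \eqref{kappa}, the potentials
$q_j=G_j'(v_{j,\lambda})$ are bounded in $\cC^1(\Ob)$. Also
$v_{j,\lambda}(0)=\lambda\chi(0)=\lambda$. Hence, with
$\mu=G_1'(\lambda)-G_2'(\lambda)$,
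\begin{equation}\label{q}
0\leq q_j\leq M,\qquad|\mu|\leq M,\qquad|q_1(x)-q_2(x)-\mu|\leq M|x|
\quad\text{on }\Ob .
\end{equation}
Let $\phi=\phi_\tau$ be given by Proposition \ref{p3}, and put
$f_j=-\Delta\phi+q_j\phi$. Identity \eqref{id} becomes
\begin{equation}\label{energy}
Q_j(\phi)=\norm{\nabla\phi}^2+\int_\Omega q_j\phi^2\,dx-\int_\Omega f_jr_j\,dx,
\end{equation}
where $r_j\in H_0^1(\Omega)$ solves $-\Delta r_j+q_jr_j=f_j$.

To bound the last term, note that $\nabla\cdot(x/|x|)=(n-1)/|x|$. Integration by
parts and Poincar\'e's inequality give, for $r\in\cC_0^\infty(\Omega)$ and then
by density for $r\in H_0^1(\Omega)$,
\[
\int_\Omega\frac{r^2}{|x|}\,dx\leq\frac{2}{n-1}\norm{r}\,\norm{\nabla r}
\leq C\norm{\nabla r}^2 .
\]
Moreover $\int_\Omega|x|f_j^2\,dx\leq C\tau$ by \eqref{test}. As $q_j\geq0$,
\[
\norm{\nabla r_j}^2\leq\int_\Omega f_jr_j\,dx
\leq\Big(\int_\Omega|x|f_j^2\,dx\Big)^{1/2}
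\Big(\int_\Omega\frac{r_j^2}{|x|}\,dx\Big)^{1/2}
\leq C\tau^{1/2}\norm{\nabla r_j}.
\]
Hence $0\leq\int_\Omega f_jr_j\,dx\leq C\tau$.

Now subtract the two identities \eqref{energy}. By \eqref{q} and \eqref{test},
\[
\big|Q_1(\phi)-Q_2(\phi)-\mu\norm{\phi}^2\big|
\leq M\int_\Omega|x|\phi^2\,dx+C\tau\leq C\tau .
\]
Together with \eqref{data} and \eqref{test}, this yields
\[
|\mu|\leq C_1\big(\tau+m(\lambda)\tau^{-2}\big),\qquad0<\tau\leq\tau_0 .
\]
Enlarge $C_1$ so that $M\leq2C_1\tau_0$. If $\mu\neq0$, we may then take
$\tau=|\mu|/(2C_1)$, which gives $|\mu|^3\leq8C_1^3\,m(\lambda)$. Therefore
\[
|G_1'(\lambda)-G_2'(\lambda)|\leq2C_1\,m(\lambda)^{1/3},\qquad|\lambda|\leq R.
\]
Since $G_1(0)=G_2(0)$, integration from $0$ proves the theorem with $C_R=2RC_1$.
\qed

\begin{rem}\label{rem}
The constant $C_R$ cannot be independent of $G_j(0)$. Let $\beta$ be smooth and
non-decreasing, with $\beta(0)=0$, $\beta'(0)>0$ and $\beta'$ compactly
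supported. Take $G_1=A$ and $G_2=A+\beta$, where the constant $A$ tends to
$+\infty$. Neither $G_1-G_2$ nor the derivatives of $G_j$ depend on $A$. Let
$\theta>0$ solve $-\Delta\theta=1$, $\theta|_{\dO}=0$. Then
$\Delta(v_{2,\lambda}+A\theta)=\beta(v_{2,\lambda})$, so \eqref{max} bounds
$v_{2,\lambda}+A\theta$ uniformly in $A$ and $|\lambda|\leq R$. Thus $q_1=0$,
while $q_2=\beta'(v_{2,\lambda})$ is uniformly bounded and supported in
$\{\theta\leq C/A\}$. For harmonic $\psi\in H^1(\Omega)$, Green's formula and the
embedding $H^1(\Omega)\subset L^{2n/(n-1)}(\Omega)$ give
\[
\Big|\int_{\dO}\psi\,\partial_\nu(w_2-w_1)\,d\sigma\Big|
=\Big|\int_\Omega q_2w_2\psi\,dx\Big|
\leq C\norm{q_2}_{L^n(\Omega)}\norm{h}_{H^{1/2}(\dO)}\norm{\psi}_{H^1(\Omega)} .
\]
Hence $\sup_{|\lambda|\leq R}m(\lambda)\to0$, although
$\norm{G_1-G_2}_{L^\infty(-R,R)}$ is a fixed positive number.
\end{rem}

\end{document}
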